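# A short proof of the Wasserstein-1 bound for SGLD under local conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Akyildiz, Damoulas and Sabanis proved that stochastic gradient Langevin dynamics (SGLD) with step size $\lambda$ approximates a nonconvex Gibbs measure in $W_1$ up to an error $O(e^{-c\lambda n}+\sqrt\lambda)$. We give a short, self-contained proof. A linear feedback converts the gradient noise into a small perturbation of the Langevin drift. One consequence of Girsanov's theorem then controls this perturbation and also yields the contraction of the diffusion. The proof uses only second moments, and imports no ergodic theorem, coupling theorem or functional inequality. It gives the original theorem on its whole range of step sizes, with its original constants.

## 1. The theorem

Fix $\beta>0$ and $U\in C^1(\mathbb R^d)$, and put $h=\nabla U$ and $\pi_\beta\propto e^{-\beta U}$. SGLD is the recursion
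$$
\theta_{n+1}=\theta_n-\lambda H(\theta_n,X_{n+1})+\sqrt{2\lambda/\beta}\,\xi_{n+1}.
$$
Here $H$ is measurable, the $X_n$ are copies of a random variable $X$, and the $\xi_n$ are standard Gaussian vectors. All the $X_n$, all the $\xi_n$ and $\theta_0$ are independent. We write $\|V\|=(\mathbb E|V|^2)^{1/2}$ for a random vector $V$, and $\mathcal L(V)$ for its law.

### The known result

The assumptions of [1] are the following.

1. $\mathbb E|\theta_0|^4<\infty$ and $\mathbb EH(\theta,X)=h(\theta)$.
2. For a function $\eta\ge1$ with $(1+|X|)\eta(X)\in L^4$,
$$
\begin{aligned}
|H(\theta,x)-H(\theta',x)|&\le L_1\eta(x)|\theta-\theta'|,\\
|H(\theta,x)-H(\theta,x')|&\le L_2(\eta(x)+\eta(x'))(1+|\theta|)|x-x'|.
\end{aligned}
$$
3. $\langle H(\theta,x),\theta\rangle\ge\langle\theta,A(x)\theta\rangle-\hat b(x)$, where $A(x)$ is positive semidefinite, $\mathbb EA(X)$ has least eigenvalue $a>0$, and $\mathbb E\hat b(X)=b>0$.

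**Theorem A** ([1, Theorem 2.4]). *Under Assumptions 1–3 there are explicit constants $\dot c,C_1,C_2,C_3>0$ such that, for*
$$
0<\lambda\le\lambda_{\max}:=\min\left\{\frac{\min\{a,a^{1/3}\}}{16(1+L_1)^2(\mathbb E(1+\eta(X))^4)^{1/2}},\ \frac1a\right\}
$$
*and all $n$,*
$$
W_1(\mathcal L(\theta_n),\pi_\beta)\le C_1e^{-\dot c\lambda n/2}(1+\mathbb E|\theta_0|^4)+(C_2+C_3)\sqrt\lambda .
$$

The statement in [1] also includes the resulting iteration count, which we derive in Section 3.

### The version proved here

We need only two hypotheses, each holding for all $\theta$.

- **(H1)** $h$ is $K$-Lipschitz and $\langle h(\theta),\theta\rangle\ge a|\theta|^2-b$, with $a,b>0$.
- **(H2)** $\mathbb EH(\theta,X)=h(\theta)$ and $\mathbb E|H(\theta,X)|^2\le L^2(|\theta|^2+\rho^2)$, with $L\ge K$ and $\rho\ge0$.

Define
$$
R^2=\frac{b+d/\beta}{a},\quad M^2=R^2+\rho^2,\quad p=e^{-21\beta KR^2/4},\quad c=\frac{ap}{60},\quad \kappa=L\sqrt{\frac{\beta K}{a}},\quad C=\frac{600\kappa}{p^2}.
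$$

**Theorem B.** *Assume (H1), (H2) and $\|\theta_0\|<\infty$. For $0<\lambda\le a/L^2$ and all $n\ge0$,*
$$
W_1(\mathcal L(\theta_n),\pi_\beta)\le\frac{10}{p}\,(M+\|\theta_0\|)\,e^{-c\lambda n}+C\left(M^2+\|\theta_0\|^2e^{-c\lambda n}\right)\sqrt\lambda .
$$

Section 2 contains the whole proof, and Section 3 deduces Theorem A. The appendix checks that the constants printed in [1] are also admissible.

### Previous proofs

Raginsky, Rakhlin and Telgarsky [2] gave the first nonasymptotic Wasserstein bound for SGLD under dissipativity. Their bound grows with $n$. Chau, Moulines, Rásonyi, Sabanis and Zhang [3] obtained the time-uniform rate $\sqrt\lambda$ under conditions that are uniform in the data, and [1] extended their method to Assumptions 1–3.

That method bounds fourth moments of the algorithm and of a family of restarted diffusions, and compares these processes by Gronwall's lemma. For the long-time behaviour it invokes the reflection-coupling theorem of Eberle, Guillin and Zimmer [4].

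A second route differentiates relative entropy, following Vempala and Wibisono [5]; see [6, 7] for SGLD. It needs a log-Sobolev inequality, whose derivation from dissipativity is a separate theorem (see [2]), and a transport inequality. Those results also place other conditions on the initial law and the gradient noise.

Errors of order $\lambda$ are known in other settings:

- with extra smoothness, bounded gradient errors and a warm start [7];
- for a tamed scheme with a $C^2$ drift [8];
- for strongly convex potentials [9].

These results do not cover Assumptions 1–3. We do not claim that the rate $\sqrt\lambda$ is optimal.

### What is new

The contribution is the proof. Applying Girsanov's theorem directly to the usual interpolation of SGLD gives no small bound, because the drift error $H-h$ has order one. We construct a process, (6) below, that stays within $O(\sqrt\lambda)$ of SGLD in $L^2$ and has drift error $O(\sqrt\lambda)$, for all time. This allows us to work in weighted total variation, where contraction follows from two linear inequalities.

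| Ingredient of [1] | Replacement |
|---|---|
| Reflection coupling and a tailored semimetric, imported from [4] | Lemma 2, proved in full |
| Fourth-moment estimates | Not needed |
| Restarted diffusions and their Gronwall comparison with SGLD | One process and the linear recursion (7) |
| Convolution sums that track the initial law | One restart at time $n/2$ |

As a by-product, Theorem B needs no fourth moments and no continuity of $H$ in either argument.

The individual devices have precedents. The entropy bound in Lemma 1 is standard; see [10]. Lemma 2 adapts Hairer and Mattingly's proof of Harris' theorem [11], using a linear shift of paths that appears, for example, in [12]. Durmus and Moulines [13] combined Girsanov's theorem on time blocks with weighted total variation for exact gradients. Adding a feedback control and paying for it in entropy is the idea behind generalized couplings [14, 15] and shifted composition [16].

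## 2. Proof of Theorem B

Letting $|\theta|\to\infty$ in (H1) shows that $a\le K$. Therefore
$$
a\le K\le L,\qquad K\lambda\le1,\qquad \beta KR^2\ge1,\qquad p\le e^{-5}. \tag{1}
$$
Let $\sigma=\sqrt{2/\beta}$ and $T=3/a$. Let $P$ be the time-$T$ transition kernel of the Langevin diffusion
$$
dZ_t=-h(Z_t)\,dt+\sigma\,dB_t .
$$
Besides textbook stochastic calculus and basic properties of relative entropy, we use only the classical fact that $\pi_\beta P=\pi_\beta$.

Write $\mu(f)=\int f\,d\mu$, let $|\mu|$ be the variation of a signed measure $\mu$, and put $v(x)=|x|$. Itô's formula and (H1) give $\frac{d}{dt}\|Z_t\|^2\le-2a(\|Z_t\|^2-R^2)$. So every probability measure $\nu$ with a finite second moment satisfies
$$
(\nu P)(v^2)\le e^{-6}\nu(v^2)+(1-e^{-6})R^2. \tag{2}
$$
By (H1), $U$ grows quadratically, so $\pi_\beta(v^2)$ is finite. Then (2) gives $\pi_\beta(v^2)\le R^2$.

### Step 1. The cost of changing the drift

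**Lemma 1.** *Suppose that*
$$
dY_t=(-h(Y_t)+u_t)\,dt+\sigma\,dB_t, \tag{3}
$$
*where $Y$ and $u$ are progressively measurable for a filtration in which $B$ is a Brownian motion. Suppose that $\frac\beta4\int_0^T\|u_t\|^2dt\le J<\infty$. Put $\mu=\mathcal L(Y_T)$ and $\nu=\mathcal L(Y_0)P$. Then, for every measurable $w\ge0$,*
$$
|\mu-\nu|(1)\le2-e^{-J},\qquad |\mu-\nu|(w)\le\sqrt J\left(\mu(w^2)^{1/2}+\nu(w^2)^{1/2}\right).
$$

*Proof.* Assume first that $\int_0^T|u_t|^2dt$ is bounded, and set
$$
\frac{d\mathbb Q}{d\mathbb P}=\exp\left(-\frac1\sigma\int_0^Tu_t\cdot dB_t-\frac1{2\sigma^2}\int_0^T|u_t|^2dt\right).
$$
By Girsanov's theorem, $Y$ is a Langevin diffusion under $\mathbb Q$, with unchanged initial law. Hence $\mathrm{KL}(\mu\,|\,\nu)\le\mathrm{KL}(\mathbb P\,|\,\mathbb Q)\le J$.

In general, switch $u$ off when $\int_0^t|u_s|^2ds$ reaches $N$. The resulting solution of (3) equals $Y$ on $[0,T]$ with probability tending to one as $N\to\infty$. Lower semicontinuity again gives $\mathrm{KL}(\mu\,|\,\nu)\le J$.

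Let $f,g$ be densities of $\mu,\nu$ with respect to a common measure, and let $I=\int\sqrt{fg}$. Jensen's inequality gives $I\ge e^{-J/2}$. Also $\int(\sqrt f\pm\sqrt g)^2=2\pm2I$. By Cauchy–Schwarz,
$$
\int w|f-g|\le\sqrt{2-2I}\left(\int w^2(\sqrt f+\sqrt g)^2\right)^{1/2}.
$$
For $w=1$ the right side is $2\sqrt{1-I^2}\le2-I^2\le 2-e^{-J}$. For general $w$, use $2-2I\le J$ and Minkowski's inequality. ∎

### Step 2. The diffusion contracts

From now on, let $w(x)=\dfrac{5R}{2p}+|x|$.

**Lemma 2.** *If $\mu$ is a signed measure with $\mu(1)=0$ and $|\mu|(w)<\infty$, then*
$$
|\mu P|(w)\le(1-p/10)\,|\mu|(w).
$$

*Proof.* Let $Z$ start at $x$, and put $Y_t=Z_t+(1-Kt)_+(y-x)$. Then $Y_0=y$, and $Y_T=Z_T$ because $KT\ge1$. The process $Y$ satisfies (3) with
$$
u_t=h(Y_t)-h(Z_t)-K(y-x)\mathbf 1_{\{Kt<1\}},\qquad |u_t|\le K(2-Kt)|x-y|\,\mathbf 1_{\{Kt<1\}}.
$$
So Lemma 1 applies with $J=\frac7{12}\beta K|x-y|^2$. If $|x-y|\le3R$, it gives $|P(x,\cdot)-P(y,\cdot)|(1)\le2-p$. Otherwise $|x|+|y|>3R$, and we use the trivial bound $2$. In both cases,
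$$
|P(x,\cdot)-P(y,\cdot)|(1)\le2-p+p\,\frac{|x|+|y|}{3R}.
$$

By scaling, we may assume that the positive and negative parts $\mu^\pm$ are probability measures. Then $|\mu|(1)=2$ and $\mu P=\iint(P(x,\cdot)-P(y,\cdot))\,\mu^+(dx)\mu^-(dy)$. Integrating the last display gives
$$
|\mu P|(1)\le\left(1-\frac p2\right)|\mu|(1)+\frac p{3R}\,|\mu|(v).
$$
By (2), $Pv\le R+e^{-3}v\le R+v/20$. Hence
$$
|\mu P|(v)\le R\,|\mu|(1)+\frac1{20}\,|\mu|(v).
$$
Multiply the first of these two inequalities by $5R/(2p)$ and add the second:
$$
|\mu P|(w)\le\left(1-\frac p{10}\right)\frac{5R}{2p}\,|\mu|(1)+\frac{53}{60}\,|\mu|(v).
$$
Since $53/60\le1-p/10$, the lemma follows. ∎

### Step 3. Gradient noise becomes a small drift

Write $H_n=H(\theta_n,X_{n+1})$. By (H1), (H2) and $\lambda L^2\le a$,
$$
\begin{aligned}
\|\theta_{n+1}\|^2&=\|\theta_n\|^2-2\lambda\,\mathbb E\langle\theta_n,h(\theta_n)\rangle+\lambda^2\|H_n\|^2+2\lambda d/\beta\\
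&\le(1-a\lambda)\|\theta_n\|^2+a\lambda(2R^2+\rho^2).
\end{aligned}
$$
Therefore
$$
\|\theta_n\|^2\le e^{-a\lambda n}\|\theta_0\|^2+2M^2. \tag{4}
$$
Put $m^2=\|\theta_0\|^2+2M^2$. The same recursion gives $\|\theta_n\|^2+\rho^2\le m^2$, so
$$
\|\theta_n\|\le m,\qquad\|h(\theta_n)\|\le\|H_n\|\le Lm. \tag{5}
$$

Take a Brownian motion $B$ independent of $\theta_0$ and the data, and realize the Gaussian inputs as $\sqrt\lambda\,\xi_{n+1}=B_{(n+1)\lambda}-B_{n\lambda}$. We use the filtration generated by $\theta_0$, all the data and the past of $B$. Set $\delta=Lm\sqrt{\lambda/K}$, and note that $\delta\le m$.

**Lemma 3.** *There is a process $Y$ of the form (3) such that, for all $n$ and $t$,*
$$
\|Y_{n\lambda}-\theta_n\|\le\delta,\qquad\|u_t\|\le4K\delta,\qquad\|Y_t\|\le4m.
$$

*Proof.* Let $Y_0=\theta_0$. Recursively, put $e_n=Y_{n\lambda}-\theta_n$ and
$$
dY_t=-\big(h(\theta_n)+Ke_n\big)\,dt+\sigma\,dB_t,\qquad n\lambda\le t\le(n+1)\lambda. \tag{6}
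$$
The Brownian increments of $Y$ and $\theta$ cancel, which leaves
$$
e_{n+1}=(1-K\lambda)e_n+\lambda\big(H_n-h(\theta_n)\big). \tag{7}
$$
Since $X_{n+1}$ is independent of $(\theta_n,e_n)$, the last term has conditional mean zero given this pair. Bounding its variance by the second moment in (5), we get
$$
\|e_{n+1}\|^2\le(1-K\lambda)^2\|e_n\|^2+\lambda^2L^2m^2\le(1-K\lambda)\|e_n\|^2+K\lambda\delta^2 .
$$
As $e_0=0$, induction gives $\|e_n\|\le\delta$.

For $t=n\lambda+s$ with $0\le s<\lambda$,
$$
Y_t-\theta_n=(1-Ks)e_n-s\,h(\theta_n)+\sigma(B_t-B_{n\lambda}).
$$
Each of the three terms has norm at most $\delta$. For the second, use $\lambda Lm=\sqrt{K\lambda}\,\delta$. For the third, use $2d\lambda/\beta\le2aR^2\lambda\le am^2\lambda\le\delta^2$. Thus $\|Y_t-\theta_n\|\le3\delta$, and $\|Y_t\|\le4m$.

Finally, (6) is (3) with $u_t=h(Y_t)-h(\theta_n)-Ke_n$. Hence $\|u_t\|\le3K\delta+K\delta$. ∎

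### Step 4. Conclusion

Let $\nu_t=\mathcal L(Y_t)$ for the process of Lemma 3, and let $D(t)=|\nu_t-\pi_\beta|(w)$. By Lemma 3 and (2), the $L^2$ norm of $w$ under each of $\nu_t$, $\nu_tP$ and $\pi_\beta$ is at most
$$
\frac{5R}{2p}+4m\le\frac{2m}{p}.
$$
Here we used $R\le m/\sqrt2$ and $p\le e^{-5}$. In particular, $D(t)\le4m/p$ for all $t$.

Apply Lemma 1 on $[t,t+T]$, with $J=\frac\beta4T(4K\delta)^2=12\kappa^2m^2\lambda$. Together with Lemma 2, this gives
$$
\begin{aligned}
D(t+T)&\le|(\nu_t-\pi_\beta)P|(w)+|\nu_{t+T}-\nu_tP|(w)\\
&\le\left(1-\frac p{10}\right)D(t)+\frac{14\kappa m^2}{p}\sqrt\lambda .
\end{aligned}
$$
Iterate $\lfloor t/T\rfloor$ times. Since $(1-p/10)^{\lfloor t/T\rfloor}\le e^{p/10}e^{-2ct}\le\frac54e^{-2ct}$, we obtain
$$
D(t)\le\frac{5m}{p}e^{-2ct}+\frac{140\kappa m^2}{p^2}\sqrt\lambda .
$$

Any two probability measures satisfy $W_1(\mu,\nu)\le|\mu-\nu|(v)$: leave their common mass in place, and move the rest through the origin. Hence $W_1(\mathcal L(\theta_n),\pi_\beta)\le\delta+D(n\lambda)$. By (1), $mK\sqrt{\beta/a}\ge1$, which says that $\delta\le\kappa m^2\sqrt\lambda$. Therefore
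$$
W_1(\mathcal L(\theta_n),\pi_\beta)\le\frac{5m}{p}e^{-2c\lambda n}+\frac{141\kappa m^2}{p^2}\sqrt\lambda . \tag{8}
$$

It remains to make the dependence on $\theta_0$ decay in the last term. Let $j=\lfloor n/2\rfloor$, and apply (8) to the chain started from $\theta_j$ and run for $n-j\ge n/2$ steps. By (4), $m^2$ is then replaced by
$$
\|\theta_j\|^2+2M^2\le e^{-a\lambda j}\|\theta_0\|^2+4M^2\le4\left(M^2+\|\theta_0\|^2e^{-c\lambda n}\right),
$$
where we used $a\lambda\le1$ and $c\le a/2$. In particular, $m$ is replaced by at most $2(M+\|\theta_0\|)$. Substituting these bounds in (8) proves Theorem B. ∎

## 3. Deduction of Theorem A

Under Assumptions 1–3, taking expectations gives (H1) with $K=L_1\mathbb E\eta(X)$. Put
$$
L_0^2=2L_1^2\,\mathbb E\eta(X)^2,\qquad S^2=2\,\mathbb E|H(0,X)|^2 .
$$
Both are finite by Assumption 2, and $\mathbb E|H(\theta,X)|^2\le L_0^2|\theta|^2+S^2$. So (H2) holds for every $L\ge L_0$, with $\rho=S/L$.

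Take $L=L_0$. Since $\lambda_{\max}\le a/L_0^2$, Theorem B applies to every $\lambda\le\lambda_{\max}$. Both $\|\theta_0\|$ and $\|\theta_0\|^2$ are at most $q:=1+\mathbb E|\theta_0|^4$. Hence
$$
W_1(\mathcal L(\theta_n),\pi_\beta)\le\left(\frac{10(M+1)}p+C\sqrt\lambda\right)q\,e^{-c\lambda n}+CM^2\sqrt\lambda. \tag{9}
$$
As $\lambda L^2\le a$, the right side is at most $A_1q\,e^{-c\lambda n}+A_2\sqrt\lambda$, where
$$
A_1=\frac{10(M+1)}p+\frac{600\sqrt{\beta K}}{p^2},\qquad A_2=CM^2 .
$$
This is the bound of Theorem A, with explicit constants independent of $\lambda$, $n$ and $\theta_0$. ∎

**Size of the constants.** We have $1/p=\exp\big(\frac{21K}{4a}(d+b\beta)\big)$ and $M^2=O(1+d/\beta)$. Thus
$$
\max\{1/c,\ A_1,\ A_2\}\le C_\star(1+1/\beta)\,e^{C_\star(d+\beta)},
$$
with $C_\star$ independent of $d$ and $\beta$. This is within the order $e^{C_\star(1+d/\beta)(1+\beta)}$ of [1]. As in [1], the parameters and moments in the assumptions are held fixed.

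**Iteration count.** The error is at most $\varepsilon$ whenever
$$
\lambda\le\lambda_\varepsilon:=\min\left\{\lambda_{\max},\frac{\varepsilon^2}{4A_2^2}\right\}\qquad\text{and}\qquad n\ge\frac1{c\lambda}\log\frac{2A_1q}{\varepsilon}.
$$
If $\varepsilon\ge2A_1q$, every $n$ qualifies. Otherwise $1/\lambda_\varepsilon\le4\varepsilon^{-2}\max\{A_2^2,\,A_1^2q^2/\lambda_{\max}\}$. So for $\lambda=\lambda_\varepsilon$ it suffices, after enlarging $C_\star$, that
$$
n\ge\frac G{\varepsilon^2}\log\frac G\varepsilon,\qquad G=C_\star e^{C_\star(1+d/\beta)(1+\beta)}.
$$
This implies the count in [1], whose additional factors are bounded below because $\dot c\le a/4$. There too, the count must be read with $\lambda$ equal to, or comparable to, its stated upper bound. No fixed number of steps can serve for arbitrarily small $\lambda$.

## Appendix. The constants printed in [1]

This appendix is not needed for the proof above. It shows that (9) implies Theorem A with exactly the constants of [1]. We use only their definitions, found in Lemmas 4.2 and 4.11 and Table 2 of [1].

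Put $z=\beta K$, $\Lambda=zR^2$ and $\Gamma=e^{8\Lambda+7z+15}$, so that $p=e^{-21\Lambda/4}$.

**The rate.** The radii defined in [1] satisfy $\bar b^2\ge64R^2+60$ and $\tilde b^2=32R^2+28$. The rate there is $\dot c=\frac12\min\{\bar\phi,\ a/2,\ 2a\tilde c(2)\epsilon\}$. The definitions of $\hat c$, $\bar\phi$ and $\epsilon$ give, respectively,
$$
\hat c\ge(1+R)\Gamma,\qquad\frac1{\dot c}\ge\frac\Gamma{\sqrt z},\qquad\frac1{\dot c}\ge\frac2a\sqrt{\frac{2\pi\beta}K}\int_{0.9\tilde b}^{\tilde b}e^{zs^2/8}\,ds\ge\frac{\sqrt z}{aK}\,e^{3\Lambda}.
$$
Multiply the last two bounds and use $K/a\le\Lambda\le e^{\Lambda/2}$. This gives $\dot c^{-2}\ge e^{15}(ap)^{-2}$. Also $\Gamma/\sqrt z\ge1/p$. Hence
$$
\dot c\le c,\qquad 1/\dot c\ge\max\{1,1/a\}/p. \tag{10}
$$

**The prefactors.** The definitions in [1] give $\bar C_{2,2}\ge L_0^2/\beta$, $c_3\ge S^2$ and $\mathrm v_4(\overline M_4)\ge(1+R^2)^2$. Therefore, for $\lambda\le\lambda_{\max}$,
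$$
C_1\ge\hat c+2\sqrt\lambda\,C_3,\qquad C_3\ge\bar C_{2,4}\ge\frac{\hat c}{\dot c}\,Q,\qquad\text{where }Q:=\frac{L_0^2}\beta+\frac{S^2}a+(1+R^2)^2.
$$
Inequality (9) holds for every $L\in[L_0,\sqrt{a/\lambda}\,]$, with $\rho=S/L$. Choose $L=\min\{L_0+S,\sqrt{a/\lambda}\}$. Then $\rho\le1+S\sqrt{\lambda/a}\le1+Q\sqrt\lambda$, and
$$
L(1+M^2)\le(L_0+S)(1+R^2)+S^2/a\le(\sqrt\beta+\sqrt a+1)\,Q.
$$
Using $\beta\le z/a$, then $z+2\sqrt z\le e^{2z}$, and then (10), we get
$$
C(1+M^2)\le\frac{600(z+2\sqrt z)}{p^2}\max\{1,1/a\}\,Q\le\frac\Gamma p\max\{1,1/a\}\,Q\le C_3 .
$$
Since $M\le R+\rho$, we also have
$$
\frac{10(M+1)}p+C\sqrt\lambda\le\frac{10(R+2)}p+\left(\frac{10Q}p+C\right)\sqrt\lambda\le\hat c+2\sqrt\lambda\,C_3\le C_1 .
$$
So the right side of (9) is at most $C_1q\,e^{-\dot c\lambda n}+C_3\sqrt\lambda$, which is at most the bound printed in [1]. ∎
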